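# A short proof that qualitative multiplayer games have memoryless subgame-perfect equilibria

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alluwaym, Main and Schewe proved that every turn-based game on a finite graph with reachability, safety and 0-2 Muller objectives has a memoryless randomised subgame-perfect equilibrium in which each player wins with probability 0 or 1. Their proof analyses a five-rule algorithm that prunes the graph and solves auxiliary zero-sum games. We give a short, self-contained proof that does neither. Its main step is to take a minimal set of vertices that no player has a reason to leave, and to play at random inside it.

## 1. The theorem

An *arena* is a finite directed graph $(V,E)$ in which every vertex has a successor, together with a partition $V=V_1\cup\dots\cup V_n$. Player $i$ moves at the vertices of $V_i$, and the edges out of these vertices *belong to* $i$. A *play* is an infinite path, and a *history* is a nonempty finite path. For a word $\rho\in V^\omega$, let $\operatorname{Inf}(\rho)$ be the set of vertices that occur infinitely often in $\rho$.

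Each player $i$ has an objective $\Omega_i\subseteq V^\omega$, and *wins* $\rho$ if $\rho\in\Omega_i$. We define objectives on all infinite words, not only on plays.

- **Reachability:** $\rho$ visits a given set $T$ of targets.
- **Safety:** $\rho$ stays in a given set $S$ of safe vertices.
- **0-2 Muller:** $\operatorname{Inf}(\rho)\in\mathcal F$, where for each $F\in\mathcal F$, either all subsets of $F$ or all supersets of $F$ lie in $\mathcal F\subseteq 2^V$.

A *strategy* of player $i$ maps each history ending in $V_i$ to a probability distribution on the successors of its last vertex. It is *memoryless* if it depends only on that vertex. A profile $\sigma=(\sigma_1,\dots,\sigma_n)$ and an initial vertex $v$ induce a probability measure $\mathbb P^\sigma_v$ on plays.

The profile $\sigma$ is a *Nash equilibrium from $v$* if
$$\mathbb P_v^{(\sigma_{-i},\tau_i)}(\Omega_i)\le \mathbb P_v^\sigma(\Omega_i)$$
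for every player $i$ and every strategy $\tau_i$, which may use memory and randomisation. For a finite word $h$, put $h^{-1}\Omega=\{\rho : h\rho\in\Omega\}$. The profile is a *subgame-perfect equilibrium (SPE) from every vertex* if, for every history $hv$, its continuation after $h$ is a Nash equilibrium from $v$ for the objectives $h^{-1}\Omega_i$.

**Theorem 1** (Alluwaym, Main and Schewe [1]). *Suppose that each $\Omega_i$ is a reachability, safety or 0-2 Muller objective. Then there is a memoryless profile $\sigma$ that is an SPE from every vertex and satisfies $\mathbb P^\sigma_v(\Omega_i)\in\{0,1\}$ for all $i$ and $v$.*

### Previous work

Ummels [7] proved that pure finite-memory SPEs exist for all $\omega$-regular objectives. Kehagias [6] obtained pure memoryless Nash equilibria for reachability and safety games with absorbing targets and unsafe vertices, using equilibria of discounted games. With random transitions, memoryless Nash equilibria can fail to exist even for safety objectives [5].

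Theorem 1 is the main result of [1]. That paper also shows that randomisation is necessary, and that the theorem fails for the dual class of 1-3 Muller objectives.

The only previous proof of Theorem 1 that I know is the one in [1, Section 4.4]. It maintains a partial profile, a labelling of vertices by winners, and a pruned copy of the graph, and it updates them by five rules. Two of the rules only delete edges. One of these turns a profitable deviation into a positional winning strategy in a zero-sum game and commits the player to it. The equilibrium must hold in the original graph, so the correctness argument has to trace deleted edges back to the rules that deleted them. It also relies on the commitments remaining winning through all later steps.

### What is new

The contribution is a simpler proof. Its new ingredient is the notion of a *haven* (Section 3), together with the observation that random play in an inclusion-minimal haven is already an equilibrium. A profitable deviation would exhibit a smaller haven. This has three consequences.

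- **The graph never changes.** There are no deleted edges, commitments or zero-sum games.
- **The induction hypothesis is a single implication.** No step depends on how earlier steps were carried out.
- **All objectives are treated together.** They enter only through properties (A) and (B) below, so the proof applies to any Borel objectives with these properties.

I keep from [1] the outline of growing a solved region, either by a backward-induction step or by random play on a strongly connected set. I also keep its observation that upward-closed winning sets behave like reachability and downward-closed ones like safety. Backward induction on graphs with cycles is classical (see [4]), and random play for upward-closed Muller objectives appears in [3]. Replacing "almost surely" by a fairness condition is standard in probabilistic verification (see [2, Chapter 10]). None of these works is used as a black box.

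Sections 2 and 3 contain the whole proof. Section 4 recovers the two complements to Theorem 1 given in [1].

## 2. Objectives and plans

Each of our objectives $\Omega$ has the following two properties.

**(A)** For every finite word $h$, the set $h^{-1}\Omega$ is $\Omega$, $\emptyset$ or $V^\omega$.

**(B)** For every $z\in\Omega$, either $\operatorname{Inf}(z)^\omega\subseteq\Omega$, or $\Omega$ contains every word in which all vertices of $z$ occur infinitely often.

Property (A) holds because a prefix matters only if it contains a target or an unsafe vertex, and then it decides the outcome. In (B), safety satisfies the first alternative and reachability the second. A 0-2 Muller objective satisfies the first if all subsets of $\operatorname{Inf}(z)$ lie in $\mathcal F$, and the second if all supersets do.

A *plan* $H$ with domain $D\subseteq V$ assigns to each $v\in D$ a nonempty set $H(v)$ of successors of $v$. These sets will be the supports of the equilibrium. An *$H$-play* is a play $\rho$ such that, for every $v\in D$:

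- every move of $\rho$ from $v$ goes into $H(v)$;
- if $v\in\operatorname{Inf}(\rho)$, then $H(v)\subseteq\operatorname{Inf}(\rho)$.

There is no constraint at vertices outside $D$. Every suffix of an $H$-play is an $H$-play.

Let $H_{-i}$ be the restriction of $H$ to $D\setminus V_i$. Thus player $i$ moves freely in an $H_{-i}$-play. We say that $H$ **settles** a vertex $v$ if, for every player $i$,
$$
i\text{ wins some }H_{-i}\text{-play from }v\quad\Longrightarrow\quad i\text{ wins every }H\text{-play from }v.
$$
Extending $H$ to a larger domain can only shrink both sets of plays. Hence *a settled vertex stays settled when the plan is extended.*

## 3. The proof

**Proposition 2.** *Some plan with domain $V$ settles every vertex.*

*Proof.* Let $H$ be a plan that settles every vertex of its domain $D$, and suppose that $U=V\setminus D$ is nonempty. We extend $H$ to a plan $K$ that has a strictly larger domain and settles the new vertices. Starting from the empty plan, this proves the proposition.

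Call an edge $(v,u)$ of player $i$ *hopeless* if $u\in D$ and $i$ wins no $H_{-i}$-play from $u$. A **haven** is a nonempty set $C\subseteq U$ such that

- **(H1)** every vertex of $C$ has a successor in $C$;
- **(H2)** every edge leaving $C$ is hopeless or belongs to a player $j$ with $C^\omega\subseteq\Omega_j$.

**Case 1: $U$ is not a haven.** There is an edge $(v,u)$ from $U$ to $D$ such that
$$
(v,u)\text{ is not hopeless, or all edges out of }v\text{ are hopeless.}\tag{1}
$$
Indeed, if all edges leaving $U$ are hopeless, then (H1) must fail for $U$, so some $v\in U$ has only such edges. Extend $H$ by $K(v)=\{u\}$.

Suppose that $i$ wins a $K_{-i}$-play $v\rho$. If $i$ wins every play from $v$, we are done. Otherwise $v^{-1}\Omega_i=\Omega_i$ by (A), so $i$ wins the $H_{-i}$-play $\rho$. It follows that $i$ wins some $H_{-i}$-play from $u$:

- if $v\notin V_i$, then $\rho$ itself starts at $u$;
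- if $v\in V_i$, then the first edge of $v\rho$ is not hopeless, so by (1) neither is $(v,u)$.

Since $H$ settles $u$, player $i$ wins every $H$-play $\pi$ from $u$, and hence also $v\pi$. Every $K$-play from $v$ has this form, so $K$ settles $v$.

**Case 2: $U$ is a haven.** Choose an inclusion-minimal haven $C$. For $v\in C$, let $K(v)$ be the set of all successors of $v$ in $C$. Minimality gives the following.

> $(*)$ Let $F=\operatorname{Inf}(\rho)$ for a play $\rho$ that stays in $C$. If every edge from $F$ to $C\setminus F$ belongs to a player $j$ with $F^\omega\subseteq\Omega_j$, then $F=C$.

Indeed, $F$ is nonempty and satisfies (H1). It satisfies (H2) because any other edge leaving $F$ also leaves $C$, and $F^\omega\subseteq C^\omega$. So $F$ is a haven contained in $C$.

A $K$-play $\pi$ that starts in $C$ stays in $C$, and no edge leads from $\operatorname{Inf}(\pi)$ to $C\setminus\operatorname{Inf}(\pi)$. By $(*)$,
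$$
\operatorname{Inf}(\pi)=C\quad\text{for every }K\text{-play }\pi\text{ starting in }C.\tag{2}
$$

Now suppose that $i$ wins a $K_{-i}$-play $\rho$ starting in $C$. We show that $i$ wins every $K$-play starting in $C$. This is clear if $C^\omega\subseteq\Omega_i$, so assume
$$
C^\omega\not\subseteq\Omega_i.\tag{3}
$$
By (B) and (2), it suffices to find a word $z\in C^\omega\cap\Omega_i$ with $\operatorname{Inf}(z)^\omega\not\subseteq\Omega_i$.

- *If $\rho$ stays in $C$,* take $z=\rho$. Since $\rho$ is a $K_{-i}$-play, every edge from $F=\operatorname{Inf}(\rho)$ to $C\setminus F$ belongs to $i$. So $F^\omega\subseteq\Omega_i$ would give $F=C$ by $(*)$, contradicting (3).

- *If $\rho$ leaves $C$,* write $\rho=h\rho'$, where $h$ is its longest prefix inside $C$. The edge from $h$ to $\rho'$ is not allowed by $K$, so it belongs to $i$. By (H2) and (3) it is hopeless. Thus $\rho'\notin\Omega_i$, although $h\rho'\in\Omega_i$. By (A), player $i$ wins every word that begins with $h$. Take such a word $z\in C^\omega$ with $\operatorname{Inf}(z)=C$. It has the required property by (3).

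Hence $K$ settles every vertex of $C$. ∎

**Proof of Theorem 1.** Take $H$ from Proposition 2. Let $\sigma$ be any memoryless profile whose distribution $\sigma(v)$ at each vertex $v$ has support $H(v)$, for example the uniform one.

Suppose that the move at a vertex $v$ is always drawn from $\sigma(v)$, and let $u\in H(v)$. After any fixed time, the probability that $v$ is visited $k$ more times without $u$ being chosen at any of these visits is at most $(1-\sigma(v)(u))^k$. This tends to $0$. So almost surely, if $v$ occurs infinitely often, then so does $u$.

Therefore almost every play under $\sigma$ is an $H$-play. Likewise, for any strategy $\tau_i$, almost every play under $(\sigma_{-i},\tau_i)$ is an $H_{-i}$-play. Since $H$ settles every vertex, for all $v$ and $i$ we have
$$
\mathbb P^\sigma_v(\Omega_i)=1\qquad\text{or}\qquad \mathbb P_v^{(\sigma_{-i},\tau_i)}(\Omega_i)=0\ \text{ for every }\tau_i,\text{ including }\sigma_i.
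$$
So all winning probabilities under $\sigma$ are 0 or 1, and $\sigma$ is a Nash equilibrium from every vertex.

After any history, the continuation of $\sigma$ is $\sigma$ itself. By (A), each player's objective is then either unchanged or already decided. In neither case does that player have a profitable deviation, so $\sigma$ is an SPE from every vertex. ∎

## 4. Two complements

Neither result in this section is needed for Theorem 1. They show that the shorter proof also yields the other positive results of [1].

A vertex is *absorbing* if it is its own only successor.

**Corollary 3** ([1], extending [6]). *If all objectives are reachability or safety objectives, and all targets and unsafe vertices are absorbing, then $\sigma$ can be chosen pure.*

*Proof.* We run the induction with plans whose sets are all singletons. Only Case 2 needs attention. If $C$ contains an absorbing vertex $t$, then $\{t\}$ is a haven, so $C=\{t\}$ and $K(t)=\{t\}$.

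Otherwise $C$ contains no target and no unsafe vertex. For $v\in C$, let $K(v)$ consist of any one successor of $v$ in $C$. A safety player wins every $K$-play starting in $C$. A reachability player $i$ has no target in $C$ and, by (H2), can leave $C$ only by a hopeless edge. So $i$ wins no $K_{-i}$-play starting in $C$. Thus $K$ settles every vertex of $C$. ∎

**Corollary 4** (cf. [1]). *A profile as in Theorem 1 can be computed in polynomial time, when each Muller objective is given by listing $\mathcal F$ or as a parity condition with colours $0,1,2$.*

*Proof.* For each player $i$, we first compute a list $\mathcal L_i$ such that a nonempty set $F$ satisfies $F^\omega\subseteq\Omega_i$ exactly when it is contained in a member of $\mathcal L_i$. For reachability, safety and parity, the list has one member: the targets, the safe vertices, or the vertices of even colour. For an explicit family $\mathcal F$, list each $F\in\mathcal F$ all of whose nonempty subsets lie in $\mathcal F$. This is checked by counting the nonempty members of $\mathcal F$ contained in $F$.

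The induction has at most $|V|$ steps. All $H$-plays from a settled vertex $u$ have the same winners, and an edge of player $i$ into $u\in D$ is hopeless exactly when $i$ is not one of them. In Case 1, the winners at $v$ are obtained from those at $u$ by checking for whom $v$ is a target or unsafe. In Case 2, they are read off from $C$ using (2). So we can recognise hopeless edges and havens.

It remains to choose $C$ in Case 2. Start with $C=U$, and apply the following replacements for as long as possible.

1. If the graph induced on $C$ is not strongly connected, replace $C$ by a bottom strongly connected component of that graph.
2. For a player $i$ with $C^\omega\not\subseteq\Omega_i$ and a set $L\in\mathcal L_i$, compute the largest $F\subseteq C\cap L$ such that every vertex of $F$ has a successor in $F$ and all edges from $F$ to $C\setminus F$ belong to $i$. This is done by repeatedly discarding offending vertices. If $F\ne\emptyset$, replace $C$ by $F$.

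By the argument for $(*)$, each replacement gives a strictly smaller haven. So there are at most $|V|$ replacements.

When neither applies, (2) holds by strong connectivity. Moreover, if $i$ satisfies (3), then no $K_{-i}$-play $\rho$ that stays in $C$ has $\operatorname{Inf}(\rho)^\omega\subseteq\Omega_i$, since otherwise the second replacement would apply. These are the only two consequences of minimality used in Case 2, so the resulting set $C$ can be used there. ∎

## References

[1] M. Alluwaym, J. C. A. Main and S. Schewe. *Simple Nash Equilibria for Qualitative Multiplayer Games.* arXiv:2607.07151, 2026.

[2] C. Baier and J.-P. Katoen. *Principles of Model Checking.* MIT Press, 2008.

[3] K. Chatterjee, L. de Alfaro and T. A. Henzinger. *Trading memory for randomness.* QEST 2004, 206–217.

[4] V. Gurvich. *Backward induction in presence of cycles.* arXiv:1711.06760, 2017.

[5] K. A. Hansen and M. Raskin. *A Stay-in-a-Set Game without a Stationary Equilibrium.* arXiv:1903.11935, 2019.

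[6] A. Kehagias. *A Note on the Nash Equilibria of Some Multi-Player Reachability / Safety Games.* arXiv:1810.02194, 2018.

[7] M. Ummels. *Rational Behaviour and Strategy Construction in Infinite Multiplayer Games.* FSTTCS 2006.
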